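\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb}

\def\longto{\dashrightarrow}
\def\Spec{{\rm Spec}}
\def\Proj{{\rm Proj}}
\def\Bl{{\rm Bl}}
\def\Ass{{\rm Ass}}
\def\reg{{\rm reg}}
\def\sing{{\rm sing}}
\def\red{{\rm red}}
\def\nor{{\rm nor}}
\def\bfA{{\bf A}}
\def\bfC{{\bf C}}
\def\bfG{{\bf G}}
\def\bfP{{\bf P}}
\def\bfQ{{\bf Q}}
\def\calA{{\mathcal A}}
\def\calF{{\mathcal F}}
\def\calI{{\mathcal I}}
\def\calJ{{\mathcal J}}
\def\calL{{\mathcal L}}
\def\calM{{\mathcal M}}
\def\calO{{\mathcal O}}
\def\calP{{\mathcal P}}
\def\calR{{\mathcal R}}
\def\gta{{\mathfrak a}}
\def\gtm{{\mathfrak m}}
\def\ve{\varepsilon}
\def\QE{{\mathcal{QE}}}
\def\FT{{\calF_{\rm T}}}
\def\Fdiv{{\calF_{\rm div}}}

\newtheorem{theor}{Theorem}[subsection]
\newtheorem{prop}[theor]{Proposition}
\newtheorem{lem}[theor]{Lemma}
\newtheorem{cor}[theor]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theor]{Remark}
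\newtheorem{exam}[theor]{Example}

\begin{document}

\title[Functorial desingularization over $\bfQ$: polarizations]{Functorial desingularization of quasi-excellent schemes in characteristic zero: polarizations and flat base change}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We strengthen Temkin's functorial strong desingularization of quasi-excellent schemes over $\bfQ$. The blow up sequence can be chosen together with a relatively anti-ample $\bfQ$-divisor, supported over the singular locus, which is functorial for all regular morphisms, surjective or not. The whole desingularization is then a single blow up of a functorial $\bfQ$-ideal. The denominators cannot be bounded, already in dimension three. Without asking for regular centers, we construct a second polarized resolution which is minimal in codimension two and commutes with flat base changes, and with fiber products of normal flat schemes over a regular base, whenever the outcome is a resolution at all. As an application, every reduced Stein space has a canonical resolution by a K\"ahler manifold.
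\end{abstract}

\keywords{Resolution of singularities, quasi-excellent schemes, functoriality, relatively ample divisor, flat base change}

\maketitle

\section{Introduction}

\subsection{Motivation}

\subsubsection{Historical overview}
Hironaka's resolution in characteristic zero \cite{Hir} was made canonical for varieties by Villamayor \cite{Vil} and Bierstone-Milman \cite{BM}. Temkin extended resolution to noetherian quasi-excellent (or {\em qe}) schemes over $\bfQ$ in \cite{Tem1}. In \cite{Tem2} he proved that it can be achieved by blowing up regular centers, functorially for all regular morphisms, and in \cite{Tem3} he treated boundaries and obtained simple normal crossings ({\em snc}). More recently, the weighted algorithms of \cite{ATW} and \cite{McQ} were developed for excellent and qe schemes in \cite{Tem4} and \cite{Wl}.

In all these theorems the functorial object is a sequence of blow ups, or the morphism obtained by composing them. On a noetherian scheme a composition of blow ups is again a blow up, but, as is pointed out in \cite[\S2.2.2]{Tem2}, there is no evident canonical center for it. One has to add up the exceptional divisors with weights, and the admissible weights depend on the worst singularities of the scheme. Taking the smallest ones gives a rule compatible with {\em surjective} regular morphisms. This is the functoriality used by Abramovich and Temkin in \cite[\S2]{AT}. It does not cover even open immersions. Accordingly, the usual resolution theorem for a non-compact analytic space asserts projectivity only over compact subsets, see \cite[3.45]{Kol2}.

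\subsubsection{New goals}
Our first goal is to make the relatively ample divisor as functorial as the sequence itself. The weights chosen at a generic point of the singular locus must then serve for all possible degenerations of that singularity at once. We show that this can be arranged, at the cost of further blow ups with regular centers, provided that the weights are rational.

Our second goal is to go beyond regular morphisms. If $Y\to X$ is a resolution and $X'\to X$ is flat, then the resolution can commute with this base change only if $Y\times_XX'$ is regular. Using functorial ample divisors, we build a functor for which this necessary condition is also sufficient, and similarly for fiber products.

\subsubsection{Applications}
A divisor that is compatible with localization can be glued over non-compact spaces. In \S\ref{catsec} we do this for complex spaces and deduce that the resulting resolution of a Stein space is a K\"ahler manifold. The second functor also recovers some classical resolutions, such as the Hilbert-Chow morphism, see Example \ref{hilbex}.

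\subsection{Main results}

\subsubsection{Polarized strong desingularization}
Let $\QE$ be the category of generically reduced noetherian qe schemes over $\bfQ$. If one erases all references to $D(X)$ from (i)--(v) below, what remains is \cite[Theorem 1.2.1]{Tem2}.

\begin{theor}\label{mainth}
To each $X$ in $\QE$ one can assign a blow up sequence $\calF(X)\colon Y\longto X$ and an effective $\bfQ$-divisor $D(X)$ on $Y$ so that:

(i) all centers lie over the singular locus $X_\sing$;

(ii) all centers are regular;

(iii) $Y$ is regular;

(iv) for every regular morphism $X'\to X$ in $\QE$, deleting the empty blow ups from $\calF(X)\times_XX'$ gives $\calF(X')$, and $D(X')$ is the pullback of $D(X)$;

(v) $-D(X)$ is ample over $X$, and the support of $D(X)$ is an snc divisor equal to the preimage of $X_\sing$.

\noindent Moreover, the ideals $\calI_n(X)\subset\calO_X$ of functions that vanish on $\lceil nD(X)\rceil$ are compatible with all regular morphisms, and for every sufficiently divisible $n$ the scheme $Y$ is the blow up of $X$ along $\calI_n(X)$, with exceptional divisor $nD(X)$.
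\end{theor}

In the language of $\bfQ$-ideals (cf. \cite{ATW}), the desingularization is the blow up of the single functorial $\bfQ$-ideal $\calI_n(X)^{1/n}$, which does not depend on the sufficiently divisible $n$.

\subsubsection{Flat base change}
A {\em polarization} of a resolution $Y\to X$ is an effective $\bfQ$-divisor $D$ on $Y$ such that $-D$ is ample over $X$. We write $X^\nor$ for the normalization of $X_\red$.

\begin{theor}\label{flatth}
To each $X$ in $\QE$ one can assign a polarized resolution $\calR(X)\to X$ so that:

(i) over the regular locus $X_\reg$ it is an isomorphism and the polarization vanishes;

(ii) $\calR(X)=\calR(X^\nor)$, and over the local ring of any codimension two point of $X^\nor$ it is the minimal resolution;

(iii) if $X'\to X$ is a flat morphism in $\QE$ and $\calR(X)\times_XX'$ is regular, then $\calR(X')=\calR(X)\times_XX'$ with the pulled back polarization;

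(iv) if $X_1,X_2$ in $\QE$ are normal and flat over a regular noetherian scheme $S$, $X_2$ is of finite type over $S$, and $\calR(X_1)\times_S\calR(X_2)$ is a resolution of $X_1\times_SX_2$, then
$$\calR(X_1\times_SX_2)=\calR(X_1)\times_S\calR(X_2)$$
and the polarization is the sum of the two pullbacks.
\end{theor}

The hypothesis of (iii) holds for every regular morphism, and also, for instance, for a cyclic cover branched along a general hypersurface section of a projective variety. In (iv) the fiber product is always a resolution when $S$ is the spectrum of a field.

\subsubsection{On optimality}
One would like to have an ordinary ideal in Theorem \ref{mainth}, and one functor that satisfies both theorems. Neither is possible.

\begin{prop}\label{sharpprop}
(i) For any rule that assigns polarized resolutions to normal complex algebraic threefolds compatibly with \'etale morphisms, the denominators of the polarizations are unbounded. In particular, these threefolds cannot be resolved by blowing up one ideal compatible with \'etale morphisms.

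(ii) Let $Q'\to Q$ be the minimal resolution of the quadric cone $xy=z^2$ over $\bfC$. Then $Q'\times Q'\to Q\times Q$ is not a composition of blow ups with regular centers lying over the singular locus.
\end{prop}

\begin{rem}
(i) Koll\'ar used $Q\times Q$ in \cite[4.4]{Kol1} to show that an \'etale local resolution with snc exceptional divisor cannot commute with products. So snc cannot be required in Theorem \ref{flatth} either.

(ii) We prove nothing about non-flat morphisms. In particular, we do not know whether $\calR$ can be chosen to commute, in addition, with all transversal hyperplane sections.
\end{rem}

\subsection{Overview}

\subsubsection{The black boxes}
The results of \cite{Tem2} and \cite{Tem3} that we use are stated in \S\ref{boxsec}, and their proofs play no role. Both of our constructions go by induction on codimension, a method due to Hironaka and Temkin.

\subsubsection{Constructing $\calF$}
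In \S\ref{fsec} we start with Temkin's sequence and an arbitrary functorial divisor. At the generic points of the locus where ampleness fails we principalize a suitable base ideal and correct the divisor by components lying over these points. The coefficients that were fixed earlier never change. Adding a semiample divisor to an ample one so that they cancel over an open set is also the idea of Koll\'ar and Witaszek \cite{KW}, who obtain ample exceptional divisors without functoriality.

\subsubsection{Constructing $\calR$}
A polarized resolution of a normal scheme is determined by finitely many weighted divisorial valuations. In \S\ref{rsec} we follow the rule that no valuation is added over a point if the old ones already resolve it. The resulting functor can be identified by looking at finitely many points. At these points, an estimate for the critical covectors of a resolution (Lemma \ref{conelem}) reduces flat morphisms and fiber products to regular morphisms. Proposition \ref{sharpprop} is proved in \S\ref{sharpsec}.

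\tableofcontents

\section{Setup}

\subsection{Schemes and morphisms}

\subsubsection{Conventions}
Until \S\ref{catsec} all schemes are noetherian and defined over $\bfQ$. The {\em codimension} of a point $x\in X$ is $\dim\calO_{X,x}$. We set $X_x=\Spec(\calO_{X,x})$ and $U_x=X_x\setminus\{x\}$. For an $X$-scheme $Y$ we set $Y_x=Y\times_XX_x$; this is not the fiber over $x$. A blow up sequence includes the choice of its centers, and a blow up is {\em empty} if its center is. The words ``for sufficiently divisible $n$'' mean for all positive multiples of some positive integer. The support of a divisor $D$ is denoted $|D|$.

\subsubsection{Regular morphisms}\label{andresec}
A morphism is {\em regular} if it is flat with geometrically regular fibers. We will use the following case of Andr\'e's theorem \cite{And}: if $(A,\gtm)\to(A',\gtm')$ is a flat local homomorphism of noetherian $\bfQ$-algebras, $A$ is qe and $\gtm A'=\gtm'$, then $A\to A'$ is regular.

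\subsubsection{Generic points of fibers}
For a morphism $f\colon X'\to X$ and a subset $S\subset X$, let $f^\sharp S$ be the set of generic points of the fibers $f^{-1}(x)$ with $x\in S$.

\begin{lem}\label{asslem}
Let $f\colon X'\to X$ be flat, let $Z$ be an $X$-scheme of finite type, and let $Z'=Z\times_XX'$. If $S\subset X$ is the image of the set of generic points of $Z$, then $f^\sharp S$ is the image of the set of generic points of $Z'$. If $f$ is regular, then the same holds for associated points.
\end{lem}
\begin{proof}
By flatness, the generic (resp. associated) points of $Z'$ are the generic (resp. associated) points of the fibers of $Z'\to Z$ over the generic (resp. associated) points of $Z$, see \cite[$\rm IV_2$, 2.3.4 and 3.3.1]{EGA}. If $f$ is regular, these fibers have no embedded points. Finally, if $z\in Z$ lies over $x$, then the fiber over $z$ is faithfully flat over $f^{-1}(x)$, so its generic points are mapped onto the generic points of $f^{-1}(x)$.
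\end{proof}

\subsection{Polarizations}

\subsubsection{Polarized resolutions}
A {\em resolution} is a proper morphism $\pi\colon Y\to X$ with regular source which is an isomorphism over a dense open subset with dense preimage. Two resolutions admit at most one isomorphism, so we call isomorphic resolutions equal. For a polarization $D$, the finite set $\Ass(D)\subset X$ consists of the images of the generic points of $|D|$. If $f\colon X'\to X$ is flat and $Y\times_XX'$ is regular, then the pullback $f^*D$ is a polarization of this resolution of $X'$, and Lemma \ref{asslem} gives
\begin{equation}\label{asseq}
\Ass(f^*D)=f^\sharp\Ass(D).
\end{equation}

\subsubsection{The ideals of a polarization}\label{idealsec}
Let $\calI_n(D)$ be the kernel of $\calO_X\to\pi_*\calO_{\lceil nD\rceil}$. Under a regular morphism $f$, distinct prime divisors pull back to reduced divisors without common components. Hence rounding up commutes with $f^*$, and $\calI_n(f^*D)=\calI_n(D)\calO_{X'}$ by flat base change.

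\begin{lem}\label{bllem}
Let $(Y,D)$ be a polarized resolution of $X$. Assume either that $X$ is normal, or that $\pi$ is an isomorphism outside of a closed set $Z\subset X$ with $\pi^{-1}(Z)=|D|$. Then for sufficiently divisible $n$, $Y$ is the blow up of $X$ along $\calI_n(D)$ and its exceptional divisor is $nD$.
\end{lem}
\begin{proof}
Set $\calA=\pi_*\calO_Y$ and, when $nD$ is integral, $\calM_n=\pi_*\calO_Y(-nD)\subset\calA$. By ampleness there is $N$ such that for each multiple $n$ of $N$ we have $\calM_n\calO_Y=\calO_Y(-nD)$, $\calM_n^k=\calM_{kn}$ and $Y=\Proj(\oplus_k\calM_{kn})$. If $X$ is normal then $\calA=\calO_X$ and $\calI_n(D)=\calM_n$, so we are done.

In the second case the image of $\calO_X$ in $\calA$ is $\calO_{X_\red}$, and it contains $\calI_Z^j\calA$ for some $j$. The ideal $\calM_N$ vanishes on the preimage of $Z$ in $\Spec(\calA)$, so $\calM_N^k\subset\calI_Z^j\calA$ for large $k$. For $n=kN$ the ideal $\calI_n(D)$ is therefore mapped onto $\calM_n$, and $Y$ is the blow up of $X_\red$ along it. This is also the blow up of $X$, because $\calI_n(D)$ has zero set $Z$ and $X\setminus Z$ is reduced.
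\end{proof}

\subsubsection{The non-ample locus}\label{amplesec}
Let $Y\to X$ be proper and let $D$ be a $\bfQ$-Cartier divisor on $Y$. The set $T(D)$ of points $x\in X$ such that $-D$ is not ample on the fiber over $x$ is closed, and $-D$ is relatively ample over its complement \cite[$\rm III_1$, 4.7.1]{EGA}. Ampleness is insensitive to field extensions, so $T(f^*D)=f^{-1}(T(D))$ for a flat base change $f$.

\subsubsection{The standard divisor of a blow up sequence}\label{standsec}
Let $X_r\longto X_0=X$ be a blow up sequence and let $E_i\subset X_i$ be the preimage of the center of $X_i\to X_{i-1}$. Define effective Cartier divisors $H_i$ on $X_i$ by $H_0=0$ and $H_i=n_iH_{i-1}+E_i$, where $H_{i-1}$ is pulled back to $X_i$ and $n_i$ is the least positive integer that makes $-H_i$ ample over $X$. Such an integer exists by \cite[II, 4.6.13]{EGA}. We call $H_r$ the {\em standard divisor} of the sequence. It is not affected by empty blow ups, and it commutes with surjective flat base change, as do the numbers $n_i$; compare \cite[\S2]{AT}. We will only use it over local schemes.

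\subsection{The black boxes}\label{boxsec}

\subsubsection{Desingularization of schemes}
A rule producing blow up sequences is {\em functorial} if it commutes with regular base change up to deleting empty blow ups.

\begin{theor}[{\cite[Theorem 1.2.1]{Tem2}}]
There is a functorial blow up sequence $\FT(X)\colon Y\longto X$, defined for $X$ in $\QE$, with regular source and with regular centers lying over $X_\sing$.
\end{theor}

\subsubsection{Desingularization of boundaries}
A {\em boundary} on a regular scheme $Y$ is a finite ordered family $B=(B_j)$ of effective divisors, in which empty members are ignored. It is {\em snc} if, for each $k$, the scheme-theoretic intersection of any $k$ members is empty or regular of codimension $k$.

\begin{theor}[{\cite[Theorem 1.1.3]{Tem3}}]
For a regular qe scheme $Y$ with a boundary $B$ there is a functorial blow up sequence $\Fdiv(Y,B)$, with regular centers lying over the points of $|B|$ at which $B$ is not snc, such that the complete transform of $B$ is snc.
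\end{theor}

The complete transform consists of the principal transforms of the $B_j$ followed by the exceptional divisors. We only need that it is a boundary whose support is the preimage of $|B|$, and that it commutes with regular base change.

\section{Construction of $\calF$}\label{fsec}

\subsection{Principalization with regular centers}

\subsubsection{Doubling}
The principalization in \cite{Tem3} begins by blowing up the ideal itself, whereas we need regular centers. We derive the required statement from $\FT$ and claim no novelty for it; see also \cite{CPS} on deducing principalization from desingularization.

\begin{lem}\label{princlem}
Let $Y$ be a regular qe scheme and let $\calJ\subset\calO_Y$ be an ideal with nowhere dense zero set. There is a functorial blow up sequence $\calP(Y,\calJ)$, with regular centers lying over $V(\calJ)$, that makes $\calJ$ invertible.
\end{lem}
\begin{proof}
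Let $W=W(Y,\calJ)$ be the spectrum of the subalgebra $\calO_Y\oplus\calJ\ve$ of $\calO_Y[\ve]/(\ve^2-1)$. It is reduced and finite over $Y$, and it is the union of two copies of $Y$ which are interchanged by the involution $\sigma(\ve)=-\ve$. The copies are disjoint over $Y\setminus V(\calJ)$. Over each point of $V(\calJ)$ there is a single point of $W$; it lies on both copies and so is singular. By functoriality, $\sigma$ lifts to all stages of $\FT(W)$ and preserves the centers.

We claim that the $i$-th stage of $\FT(W)$, with its involution, is $W(Y_i,\calJ_i)$, where $Y_i\longto Y$ has regular centers over $V(\calJ)$ and $\calJ\calO_{Y_i}$ is the product of $\calJ_i$ and an invertible ideal. Assume this for some $i$, and let $V$ be a connected component of the next center. It is irreducible, so it lies in one of the two copies of $Y_i$.

If $V$ does not meet the preimage of $V(\calJ_i)$, then $V\sqcup\sigma V$ is the preimage of a regular closed subscheme $C\subset Y_i$ disjoint from $V(\calJ_i)$. Blowing it up amounts to blowing up $C$ in both copies.

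Otherwise $V$ contains a fixed point of $\sigma$, so $\sigma V=V$ and $V$ lies in both copies. Then the ideal of $V$ is $\calI\oplus\calJ_i\ve$, where $\calI\supset\calJ_i$ defines a regular subscheme $C\subset Y_i$ isomorphic to $V$. The $k$-th power of this ideal is $\calI^k\oplus\calI^{k-1}\calJ_i\ve$. Since $(\calJ_i\ve)^2\subset\calI^2$, the blow up is covered by the charts of the local sections $a$ of $\calI$, and the ring of such a chart is
$$\calO[\calI/a]\oplus a^{-1}\calJ_i\,\calO[\calI/a]\,\ve .$$
So the blow up is $W(\Bl_C(Y_i),\calI^{-1}\calJ_i)$. Distinct $\sigma$-orbits of components give disjoint subschemes $C$, and the claim follows.

The last stage of $\FT(W)$ is regular, so the last $\calJ_i$ is trivial. We let $\calP(Y,\calJ)$ be the sequence of the $Y_i$. It is functorial because $W(Y,\calJ)$ commutes with flat base change.
\end{proof}

\subsection{Induction on codimension}

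\subsubsection{The inductive statement}\label{indsec}
For each $d\ge0$ and each $X$ in $\QE$ we will construct a blow up sequence $\calF_d(X)$, an snc boundary $B_d$ and an effective $\bfQ$-divisor $D_d$ on its source, such that:

(a) the source and the centers of $\calF_d(X)$ are regular, and the centers lie over $X_\sing$;

(b) $|D_d|=|B_d|$ is the preimage of $X_\sing$;

(c) $\calF_d$, $B_d$ and $D_d$ are compatible with all regular morphisms;

(d) the closed set $T_d(X)=T(D_d)$ has no points of codimension at most $d$.

\noindent Note that $T_d(X)\subset X_\sing$ by (a).

For $d=0$ we apply $\FT(X)$, then $\calP$ to the pullback of the ideal of the reduced subscheme $X_\sing$, and then $\Fdiv$ to the boundary whose only member is the preimage of $X_\sing$. Let $B_0$ be the resulting boundary and $D_0$ the sum of its members. Property (d) holds because $X$ is generically reduced.

Now let $d\ge1$. Denote the data of level $d-1$ by $\pi\colon Y\longto X$, $B$ and $D$. Let $S=S(X)$ be the set of points of $T_{d-1}(X)$ of codimension $d$. By (d) these are generic points of $T_{d-1}(X)$. So $S$ is finite, its closure $\overline S$ meets $X_x$ only in $x$ for each $x\in S$, and $-D$ is ample over $U_x$.

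\subsubsection{The new blow ups}
Fix $x\in S$ and let $H_x$ be the standard divisor of $Y_x\longto X_x$. Let $N_x$ be the least positive integer such that $N_xD$ is integral on $Y_x$ and the sheaf
$$\calL_x=\calO_{Y_x}(H_x-N_xD)$$
is generated over $U_x$ by $H^0(Y_x,\calL_x)$. It exists because $-D$ is ample over the noetherian scheme $U_x$ and $X_x$ is affine. The global sections generate a subsheaf $\calJ_x\calL_x$, where $\calJ_x\subset\calO_{Y_x}$ is an ideal whose zero set lies in the closed fiber.

Let $\calJ\subset\calO_Y$ define the schematic image of $\coprod_{x\in S}V(\calJ_x)\to Y$. It is the unique ideal such that $\calJ|_{Y_x}=\calJ_x$ for all $x\in S$ and all associated points of $V(\calJ)$ lie over $S$.

Let $g\colon Y^+\longto Y$ consist of $\calP(Y,\calJ)$ followed by $\Fdiv$ applied to the pullback of $B$. We define $\calF_d(X)$ by appending $g$ to $\calF_{d-1}(X)$, and $B_d$ as the resulting snc boundary. The centers of $\calP(Y,\calJ)$ lie over $\overline S$, and the pullback of $B$ is snc away from the preimage of $\overline S$. So all centers of $g$ lie over $\overline S$, and (a) holds.

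\subsubsection{The new divisor}
Let $G_x$ be the divisor on $Y^+_x$ defined by the pullback of $\calJ_x$. By \S\ref{standsec}, the standard divisor of $Y_x^+\longto X_x$ is
$$H_x^+=m_x\,g^*H_x+K_x,$$
where $m_x$ is the product of the numbers $n_i$ of the new blow ups, and $K_x$ is effective and supported on the closed fiber. The divisor $g^*H_x-N_xg^*D-G_x$ is globally generated by the choice of $\calJ_x$, and $-H_x^+$ is ample. Therefore
\begin{equation}\label{ampleeq}
m_x(g^*H_x-N_xg^*D-G_x)-H_x^+=-m_xN_x(g^*D+\Delta_x)
\end{equation}
is ample on $Y_x^+$, where
$$\Delta_x=\frac{m_xG_x+K_x}{m_xN_x}.$$
The $\bfQ$-divisor $\Delta_x$ is effective and supported on the closed fiber. Let $\overline\Delta_x$ be its closure in $Y^+$ and set
$$D_d=g^*D+\sum_{x\in S}\overline\Delta_x.$$
Property (b) is clear. Nothing has changed outside of $\overline S\subset T_{d-1}(X)$, and $-D_d$ is ample over each $x\in S$ by (\ref{ampleeq}). Hence
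\begin{equation}\label{dropeq}
T_d(X)\subset T_{d-1}(X)\setminus S,
\end{equation}
which proves (d).

\subsubsection{Functoriality}
Let $f\colon X'\to X$ be regular. By induction and \S\ref{amplesec}, $T_{d-1}(X')=f^{-1}(T_{d-1}(X))$. The codimension of a point $x'$ is the sum of the codimension of $f(x')$ and the codimension of $x'$ in its fiber. Since all points of $T_{d-1}(X)$ have codimension at least $d$, we obtain
$$S(X')=f^\sharp S(X).$$
Take $x'\in S(X')$ and $x=f(x')$. The morphism $X'_{x'}\to X_x$ is regular and surjective, and the preimage of $U_x$ is $U_{x'}$. So $H_{x'}$ is the pullback of $H_x$. Each of the two conditions defining $N_x$ holds if and only if it holds after this base change. Thus $N_{x'}=N_x$, and $\calJ_{x'}$ is the pullback of $\calJ_x$.

By Lemma \ref{asslem}, the associated points of $V(\calJ)\times_XX'$ lie over $S(X')$. The characterization of $\calJ$ now shows that it commutes with $f$. Hence so do $g$ and $B_d$. Returning to the surjection $X'_{x'}\to X_x$, we see that $m_{x'}=m_x$ and that $G_{x'}$, $K_{x'}$ and $\Delta_{x'}$ are the pullbacks of $G_x$, $K_x$ and $\Delta_x$. By Lemma \ref{asslem} again, the generic points of the pullback of $\sum\overline\Delta_x$ lie over $S(X')$, so this pullback equals $\sum\overline\Delta_{x'}$. This proves (c) and completes the induction.

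\subsection{The main theorem}

\begin{proof}[Proof of Theorem \ref{mainth}]
The closed sets $T_d(X)$ decrease by (\ref{dropeq}), and their intersection is empty because every point has finite codimension. Since $X$ is noetherian, $T_d(X)$ is empty for large $d$, even if $X$ has infinite dimension. From then on $S$ is empty and the construction changes nothing. Let $\calF(X)$ and $D(X)$ be the stable values. Then (i)--(iii) and (v) follow from (a), (b) and \S\ref{amplesec}, and (iv) follows from (c) with $d$ large enough for both $X$ and $X'$. The assertions about $\calI_n(X)=\calI_n(D(X))$ follow from \S\ref{idealsec} and Lemma \ref{bllem}.
\end{proof}

\begin{rem}
The sequence $\calF(X)$ begins with $\FT(X)$, and all later blow ups are performed on regular schemes. Any other functorial strong desingularization could serve as the initial segment. So every such functor can be prolonged to a polarized one.
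\end{rem}

\section{Construction of $\calR$}\label{rsec}
In \S\S\ref{inertsec}--\ref{regsec} the schemes to be resolved are normal and qe.

\subsection{Inert extensions}\label{inertsec}

\subsubsection{Rigidity}
\begin{lem}\label{rigidlem}
Two polarized resolutions $(Y,D)$ and $(Y',D')$ of $X$ are equal if they are equal over $X_x$ for each $x\in\Ass(D)\cup\Ass(D')$.
\end{lem}
\begin{proof}
Vanishing on $\lceil nD\rceil$ is tested at the generic points of $|D|$. So a function on an open set $V$ belongs to $\calI_n(D)$ if and only if its germ belongs to $\calI_n(D)_x$ for each $x\in V\cap\Ass(D)$. The same holds for $D'$. Hence $\calI_n(D)=\calI_n(D')$ for all $n$, and Lemma \ref{bllem} applies.
\end{proof}

A polarized resolution $(Y,D)$ of a local scheme is {\em inert} if the closed point is not in $\Ass(D)$. By the lemma, a polarized resolution of the punctured spectrum has at most one inert extension.

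\subsubsection{Surfaces}\label{surfsec}
Let $X$ be local, singular and of dimension two. It has a minimal resolution $Y$, and the intersection form on the components of the closed fiber is negative definite \cite[14.1 and 27.3]{Lip}. The geometric components of an irreducible curve are conjugate. Hence there is a unique $\bfQ$-divisor $D$ supported on the closed fiber that has degree $-1$ on each irreducible component of the geometric closed fiber. It is effective by negative definiteness, and $-D$ is ample. We call $(Y,D)$ the {\em polarized minimal resolution}.

It commutes with any regular local morphism $X'\to X$ of two-dimensional schemes. Indeed, the reduced exceptional curve $Z$ then only undergoes a field extension. By the numerical criterion of \cite[27.3]{Lip} and adjunction, minimality means that $\omega_Z(-Z)$ is nef. Both this condition and the condition on $D$ are preserved by field extensions.

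\subsection{Induction on dimension}

\subsubsection{The local step}\label{localsec}
We define $\calR$ so that the restriction of $\calR(X)$ over $X_x$ is $\calR(X_x)$ for all $x\in X$, and $\calR(X)=(X,0)$ for regular $X$. Assume that this has been done for schemes of dimension less than $d$. Let $X=\Spec(A)$ be local of dimension $d$ with punctured spectrum $U$, and let $(Y_U,D_U)=\calR(U)$. We extend $\calR(U)$ to $X$ as follows.

{\it Case 1.} If $\calR(U)$ has an inert extension, then $\calR(X)$ is this extension. When $X$ is regular this gives $(X,0)$. In particular, this case covers $d\le1$.

{\it Case 2.} If there is no inert extension and $d=2$, then $\calR(X)$ is the polarized minimal resolution. Every singular $X$ of dimension two falls into this case: an inert extension would have zero polarization, so it would be finite over $X$ and hence equal to $X$.

{\it Case 3.} Assume that there is no inert extension and $d\ge3$. Let $N$ be the least positive integer such that $ND_U$ is integral and $Y_U$ is the blow up along $\calI_N(D_U)$ with exceptional divisor $ND_U$. Consider the ideal $I=\Gamma(U,\calI_N(D_U))$ of $\Gamma(U,\calO_U)=A$, and the sequence
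$$Y\longto\Bl_I(X)\to X,$$
whose left part is $\FT(\Bl_I(X))$. The centers of that part lie over the closed point. So the standard divisor $H$ of the whole sequence restricts to $mND_U$ over $U$, where $m=\prod n_i$ in the notation of \S\ref{standsec}. We set $\calR(X)=(Y,H/mN)$.

\subsubsection{Purity}
The next lemma is the reason for giving priority to Case 1.

\begin{lem}\label{purelem}
Assume that $\calR(X_y)$ has been defined for all $y\in X$. If a polarized resolution $(Y,D)$ of $X$ restricts to $\calR(X_x)$ for each $x\in\Ass(D)$, then it restricts to $\calR(X_y)$ for each $y\in X$.
\end{lem}
\begin{proof}
We use induction on the codimension of $y$, and may assume that $y\notin\Ass(D)$. By the induction assumption and Lemma \ref{rigidlem}, the restriction of $(Y,D)$ over $U_y$ is $\calR(U_y)$. Its restriction over $X_y$ is thus an inert extension of $\calR(U_y)$, and it equals $\calR(X_y)$ by Case 1.
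\end{proof}

\subsubsection{Gluing}
Assume that $\calR(X_y)$ has been defined for all $y\in X$, and fix $x\in X$. Write $\calR(X_x)$ as the blow up of an ideal $\calI_n$ as in Lemma \ref{bllem}. Extend this ideal to $X$, blow it up, and divide the exceptional divisor by $n$. Remove from $X$ the image of the singular locus of the blow up, which is closed by quasi-excellence, and those images of components of the exceptional divisor that do not contain $x$. We obtain a polarized resolution $(Y,D)$ of a neighborhood $V$ of $x$ which extends $\calR(X_x)$ and satisfies $\Ass(D)\subset X_x$.

By Lemma \ref{purelem} it restricts to $\calR(X_y)$ for all $y\in V$. By Lemma \ref{rigidlem} the resolutions obtained from different points $x$ agree on the overlaps, so they glue to a polarized resolution $\calR(X)$. This completes the induction on dimension. Since local rings have finite dimension, the same gluing then defines $\calR(X)$ for all normal qe schemes.

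\subsection{Regular morphisms}\label{regsec}

\begin{prop}\label{regprop}
If $f\colon X'\to X$ is regular, then $\calR(X')$ is the pullback of $\calR(X)$.
\end{prop}
\begin{proof}
By Lemma \ref{rigidlem} we may assume that $f$ is given by a local homomorphism $A\to A'$, and we use induction on $\dim A'$. Let $x,x'$ be the closed points, $U,U'$ the punctured spectra, and $(Y,D)=\calR(X)$. By induction the pullback of $(Y,D)$ agrees with $\calR(U')$ over $U'$. If the pullback is inert, we are done by Case 1.

Otherwise (\ref{asseq}) shows that $x\in\Ass(D)$ and $f^{-1}(x)=\{x'\}$. So $\dim A=\dim A'\ge2$, $U'=f^{-1}(U)$, and $\calR(U)$ has no inert extension. We claim that $\calR(U')$ has none either. Suppose that $(Y'',D'')$ is one, and set $I_n=\Gamma(U,\calI_n(D))\subset A$. Since $\Ass(D'')\subset U'$, flat base change gives
$$\Gamma(X',\calI_n(D''))=\Gamma(U',\calI_n(f^*D))=I_nA'.$$
Take a sufficiently divisible $n$ and let $Z=\Bl_{I_n}(X)$, with exceptional divisor $E$. By Lemma \ref{bllem}, $(Z,E/n)$ extends $\calR(U)$ and pulls back to $(Y'',D'')$. So $Z$ is regular by faithful flatness, and $x\notin\Ass(E)$ by (\ref{asseq}). Thus $(Z,E/n)$ is an inert extension of $\calR(U)$, a contradiction.

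Consequently, $X$ and $X'$ both fall into Case 2 or both into Case 3. Case 2 commutes with $f$ by \S\ref{surfsec}. In Case 3 the number $N$ is the same for $X$ and $X'$, because $U'\to U$ is regular and surjective. The ideal $I$ commutes with $f$ by flat base change, and so do $\FT$, the standard divisor and the number $m$.
\end{proof}

\subsection{Flat morphisms and fiber products}

\subsubsection{Critical covectors}
For a point $z$ of a scheme with values in a field $K$ we write $T^*_z=\gtm_z/\gtm_z^2\otimes_{k(z)}K$.

\begin{lem}\label{conelem}
Let $X$ be a normal local qe scheme with closed point $x$, and let $Y\to X$ be a resolution whose closed fiber $F$ has positive dimension. Set $c=\min_{y\in F}\dim\calO_{Y,y}$. Let $K\supset k(x)$ be algebraically closed and let $V\to T_x^*$ be a linear map of finite-dimensional $K$-vector spaces. Then
$$C=\bigcup_{y\in F(K)}\ker(V\to T_y^*)$$
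is a closed cone of codimension at most $c-1$ in $V$.
\end{lem}
\begin{proof}
Choose a coefficient field $k$ of $\widehat\calO_{X,x}$ and replace $\calO_{X,x}$ by $A=\widehat\calO_{X,x}\widehat\otimes_kK$. This base change is regular by \S\ref{andresec}. It preserves normality, $c$ and $F(K)$. It also preserves the kernels, since a regular local homomorphism of regular local rings is injective on cotangent spaces. Let $\gtm$ be the maximal ideal of $A$.

Now $F(K)$ is the set of closed points of $Y$. For such a point $y$, the space $T_y^*$ is the fiber at $y$ of the sheaf of differentials of the $K$-scheme $Y\otimes_AA/\gtm^2$. Its dimension is $\dim A$, by the dimension formula for the complete domain $A$. So these spaces form a vector bundle on $F_\red$, and $C$ is closed because $F$ is proper.

Suppose that the codimension of $C$ is at least $c$. Then some subspace of $V$ of dimension $c$ meets $C$ only in $0$. It yields elements $g_1,\dots,g_c\in\gtm$ which are linearly independent in $T_y^*$ for each closed point $y$. Their zero scheme $Z\subset Y$ is then regular of pure codimension $c$, and it contains $F$. An irreducible component of $F$ of codimension $c$ is an irreducible, and hence a connected, component of $Z$. But $F$ is connected by Zariski's main theorem, and every connected component of $Z$ meets $F$. So $F$ is irreducible and $Z=F$ as sets. Since $Y\to X$ is surjective, $(g_1,\dots,g_c)$ is $\gtm$-primary, and $\dim A\le c$. This contradicts $\dim A=\dim\calO_{Y,y}\ge c+\dim F$.
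\end{proof}

\subsubsection{Flat base change}
\begin{lem}\label{unramlem}
Let $(A,\gtm)\to(A',\gtm')$ be a flat local homomorphism of normal qe rings with $\dim A'/\gtm A'=0$. Let $Y\to\Spec(A)$ be a resolution whose closed fiber $F$ has positive dimension and contains a divisor. If $Y\otimes_AA'$ is regular, then $A\to A'$ is regular.
\end{lem}
\begin{proof}
By \S\ref{andresec} it suffices to prove that $\gtm A'=\gtm'$. Choose a coefficient field $k$ of $\widehat A$, a coefficient field $k'$ of $\widehat{A'}$ containing the image of $k$, and an algebraic closure $K$ of $k'$. We may replace $A$ and $A'$ by their regular extensions $\widehat A\widehat\otimes_kK$ and $\widehat{A'}\widehat\otimes_{k'}K$; flatness is preserved by the fiberwise criterion. Now both rings are complete with residue field $K$, and $A'$ is finite and free over $A$.

Write $A'=A[[t_1,\dots,t_r]]/\gta$, where $r$ is the embedding dimension of $A'/\gtm A'$, so that $\gta\subset\gtm A[[t]]+(t)^2$. Suppose that $r>0$. For a closed point $y\in F$, the ring
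$$\widehat\calO_{Y,y}\otimes_AA'=\widehat\calO_{Y,y}[[t]]/\gta\widehat\calO_{Y,y}[[t]]$$
is a completed local ring of $Y\otimes_AA'$. So it is regular, and it has the same dimension as $\widehat\calO_{Y,y}$. Thus $\gta\widehat\calO_{Y,y}[[t]]$ is generated by $r$ elements, and any $r$ generators have independent linear parts.

In particular, the image of $\gta$ in $K[[t]]$ is generated by $r$ elements. This image equals $\gta/\gtm\gta$ by flatness, so $\gta=(h_1,\dots,h_r)$ by Nakayama's lemma. It follows that $h_1$ has a non-zero linear part at every $y$. But this linear part is the image in $T_y^*$ of the constant term $h_1(0)\in\gtm$. This contradicts Lemma \ref{conelem} with $V=T_x^*$ and $c=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{flatth}(i)--(iii)]
For $X$ in $\QE$ the scheme $X^\nor$ is finite over $X$, and we set $\calR(X)=\calR(X^\nor)$. Then (i) and (ii) hold by \S\ref{localsec}.

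Let $f\colon X'\to X$ be as in (iii), let $(Y,D)=\calR(X)$ and $Y'=Y\times_XX'$. By flat base change, $X^\nor\times_XX'$ is the spectrum of the direct image of $\calO_{Y'}$. So it is normal, and hence equal to $X'^\nor$. We may therefore assume that $X$ and $X'$ are normal.

Let $x'\in\Ass(f^*D)$. By (\ref{asseq}), $x=f(x')$ belongs to $\Ass(D)$ and $x'$ is generic in its fiber. By (i) the point $x$ is singular, so the fiber of $Y$ over $x$ has positive dimension. Lemma \ref{unramlem} shows that $X'_{x'}\to X_x$ is regular. By Proposition \ref{regprop}, $(Y',f^*D)$ restricts to $\calR(X'_{x'})$. It remains to apply Lemmas \ref{purelem} and \ref{rigidlem}.
\end{proof}

\subsubsection{Fiber products}
\begin{proof}[Proof of Theorem \ref{flatth}(iv)]
Set $(Y_i,D_i)=\calR(X_i)$, $X=X_1\times_SX_2$ and $Y=Y_1\times_SY_2$. Since $Y\to X$ is birational, flatness implies that the generic points of $Y$ lie over generic points of $Y_1$, $Y_2$ and $S$. So the sum $D$ of the pullbacks of $D_1$ and $D_2$ is defined, and it is a polarization of $Y\to X^\nor$.

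{\it Step 1. Local equations.} Let $y\in Y$ lie over $y_1\in Y_1$, $y_2\in Y_2$ and $s\in S$. Near $y_2$, the scheme $Y_2$ is cut out in an open subset of some $\bfA^N_S$ by equations $h_1,\dots,h_r$ which form a part of a regular system of parameters at each of its points. The same equations cut out $Y$ in an open subset of $\bfA^N_{Y_1}$. The morphism $\bfA^N_{Y_1}\to\bfA^N_S$ is flat at the generic points of $Y$, so $Y$ has codimension $r$ there. As $Y$ is regular, it has codimension $r$ at $y$, and $h_1,\dots,h_r$ are linearly independent in the cotangent space of $\bfA^N_{Y_1}$ at $y$.

We draw two conclusions. First, the codimension of $y$ in $\bfA^N_{k(y_1)}$ is at least that of $y_2$ in $\bfA^N_{k(s)}$, and the latter equals $\dim\calO_{Y_2,y_2}+r-\dim\calO_{S,s}$. Hence
\begin{equation}\label{dimeq}
\dim\calO_{Y,y}\ge\dim\calO_{Y_1,y_1}+\dim\calO_{Y_2,y_2}-\dim\calO_{S,s}.
\end{equation}
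Second, if $y$ is viewed as a $K$-point for a field $K\supset k(y)$, then
\begin{equation}\label{transeq}
\ker(T_s^*\to T_{y_1}^*)\cap\ker(T_s^*\to T_{y_2}^*)=0.
\end{equation}
Indeed, $T_s^*$ embeds into the cotangent space of $\bfA^N_S$ at $y_2$, and there a non-zero element of the second kernel is a non-trivial linear combination of the $h_j$. It remains non-zero in the cotangent space of $\bfA^N_{Y_1}$ at $y$, so it does not lie in the first kernel.

{\it Step 2. The components of $D$.} Let $e$ be a generic point of $|D|$. Let $x\in X$, $x_i\in X_i$ and $s\in S$ be its images, and let $F_i$ be the fiber of $Y_i$ over $x_i$. We claim that one of the $F_i$ is finite.

Suppose not. Set $m=\dim\calO_{S,s}$ and choose an algebraically closed field $K\supset k(x)$. Apply Lemma \ref{conelem} to the resolutions of both local schemes $(X_i)_{x_i}$, with $V=T_s^*$. We obtain numbers $c_i$ and closed cones $C_i\subset V$ with $\dim C_i\ge m-c_i+1$. Each pair in $F_1(K)\times F_2(K)$ is a $K$-point of $Y$, so $C_1\cap C_2=0$ by (\ref{transeq}). Therefore $\dim C_1+\dim C_2\le m$, and so $c_1+c_2\ge m+2$. Now (\ref{dimeq}) gives $\dim\calO_{Y,e}\ge2$, a contradiction.

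{\it Step 3. Conclusion.} Let $F_i$ be finite and let $j$ be the other index. Since $X_i$ is normal, $Y_i\to X_i$ is an isomorphism near $x_i$. So $X_i$ is regular there, and $D_i$ vanishes there by (i). Hence the restriction of $(Y,D)$ over $X_x$ is the pullback of $\calR(X_j)$ under the flat morphism $X_x\to X_j$. By (iii) it equals $\calR(X_x)$. Thus $(Y,D)$, viewed as a polarized resolution of $X^\nor$, satisfies the assumption of Lemma \ref{purelem}, and so it equals $\calR(X)$.
\end{proof}

\begin{exam}\label{hilbex}
Let $X$ be the $n$-th symmetric power of $\bfA^2_\bfC$ with $n\ge2$, and let $Y$ be the Hilbert scheme of $n$ points. The Hilbert-Chow morphism $Y\to X$ is a resolution \cite{Fog}, and it is a blow up whose exceptional divisor is a multiple of the irreducible divisor $E$ of non-reduced subschemes \cite{Hai}. Over the image of the generic point of $E$ it is the minimal resolution of an $A_1$ singularity, and $E$ has degree $-2$ on the exceptional curve. Lemma \ref{purelem} gives $\calR(X)=(Y,E/2)$.
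\end{exam}

\section{Optimality}\label{sharpsec}

\subsection{Denominators}

\begin{proof}[Proof of Proposition \ref{sharpprop}(i)]
For $n\ge1$ let $C_n\subset\bfA^1_\bfC$ be given by $t^n\ne1$, and let $X_n\subset\bfA^3\times C_n$ be the hypersurface
$$y^2z=x(x-z)(x-t^nz).$$
Its singular locus is one-dimensional, so it is normal. Its generic fiber over $C_n$ is the cone over an elliptic curve $\Gamma_n$ over $\bfC(t)$. This is the Legendre curve with parameter $t^n$, and it has reduction of type $I_{2n}$ at $t=0$.

Let $(Y_n,D_n)$ be the polarized resolution assigned to $X_n$. The homotheties of $\bfA^3$ are automorphisms of $X_n$, so the ideals $\calI_m(D_n)$ are homogeneous. By Lemma \ref{bllem} the action of $\bfG_m$ lifts to $Y_n$. The generic fiber of $Y_n\to C_n$ dominates the minimal resolution of the cone, which is the total space of a line bundle on $\Gamma_n$. The strict transform of the zero section is a copy of $\Gamma_n$ fixed pointwise by $\bfG_m$.

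Its closure $E\subset Y_n$ is an irreducible component of the fixed locus of a torus acting on a smooth variety, so $E$ is smooth. It lies over the curve of vertices $\{0\}\times C_n$, so it is proper over $C_n$. Thus $E$ dominates the minimal regular model of $\Gamma_n$, and its fiber over $t=0$ has at least $2n$ components. If $ND_n$ is integral, then $-ND_n$ has degree at least one on each of them. Hence $N\delta_n\ge2n$, where $\delta_n$ is the degree of $-D_n$ on $\Gamma_n$.

On the other hand, $t\mapsto t^n$ defines a morphism $X_n\to X_1$ which is \'etale over $t\ne0$. So $\delta_n=\delta_1$, and $N\ge2n/\delta_1$. The last assertion follows because the exceptional divisor of a blow up is an integral polarization.
\end{proof}

\subsection{Regular centers}

\begin{proof}[Proof of Proposition \ref{sharpprop}(ii)]
Suppose that such a sequence exists, and let $V$ be the first center that meets the preimage of the origin. The earlier blow ups are trivial near the origin, so there $V$ is a regular subscheme of the singular locus $(\{0\}\times Q)\cup(Q\times\{0\})$. Near the origin $V$ is irreducible, so it lies in one component, say $\{0\}\times Q$. It has dimension at most one there, because $Q$ is singular at $0$. Over a neighborhood of the origin, the preimage of $V$ in $Q'\times Q'$ is therefore non-empty and of dimension at most two. But the preimage of a center must be a divisor.
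\end{proof}

\section{Desingularization in other categories}\label{catsec}

\subsection{The non-compact setting}

\subsubsection{Gluing the polarizations}
Complex spaces are assumed to be Hausdorff and second countable. On a non-compact space a $\bfQ$-divisor is a locally finite sum, whose denominators may be unbounded.

\begin{theor}\label{anth}
Let $X$ be a generically reduced locally noetherian qe scheme over $\bfQ$, or a reduced complex space. There exist a canonical resolution $\pi\colon Y\to X$, which is an isomorphism over $X_\reg$, and a canonical effective $\bfQ$-divisor $D$ with snc support $\pi^{-1}(X_\sing)$, with the following property. Each point of $X$ has a neighborhood over which, for some $n$, $\pi$ is the blow up of a coherent ideal with exceptional divisor $nD$.
\end{theor}
\begin{proof}
For schemes, apply Theorem \ref{mainth} to the affine open subschemes and glue by (iv). For complex spaces we follow \cite[\S5.2]{Tem2}. Every point has arbitrarily small Stein compact neighborhoods $K$ such that $\calO_X(K)$ is excellent, and the restriction homomorphisms between these rings are regular. Apply Theorem \ref{mainth} to $\Spec(\calO_X(K))$, and analytify the sequence, the divisor and the ideals $\calI_n$ over the interior of $K$. The results agree on the overlaps by (iv).
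\end{proof}

\subsection{Stein spaces}

\subsubsection{K\"ahler resolutions}
Unbounded denominators do no harm when one passes from divisors to curvature forms.

\begin{cor}
If $X$ is a reduced Stein space, then the manifold $Y$ of Theorem \ref{anth} is K\"ahler.
\end{cor}
\begin{proof}
Choose a locally finite open covering $X=\cup V_j$ such that over $V_j$ the morphism $\pi$ is the blow up of an ideal $(g_{j0},\dots,g_{jr_j})$ with exceptional divisor $n_jD$. On $\pi^{-1}(V_j)\setminus|D|$ set
$$\varphi_j=\frac1{n_j}\log\sum_l|g_{jl}|^2.$$
The form $i\partial\overline\partial\varphi_j$ extends to a smooth form $\theta_j$ on $\pi^{-1}(V_j)\subset V_j\times\bfP^{r_j}$, which is a positive multiple of the pullback of the Fubini-Study form. So $\theta_j$ is positive on $\ker(d\pi)$. All $\varphi_j$ have the same logarithmic poles, prescribed by $D$. Hence the differences $\varphi_j-\varphi_k$ extend smoothly across $|D|$.

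Let $\chi_j$ be a smooth partition of unity on $X$ subordinate to the covering. Over $V_k$ we have $\sum_j\chi_j\varphi_j=\varphi_k+\sum_j\chi_j(\varphi_j-\varphi_k)$, so $i\partial\overline\partial\sum_j\chi_j\varphi_j$ extends to a smooth closed form $\theta$ on $Y$. The functions $\chi_j$ are pulled back from $X$, so their differentials and Levi forms vanish on $\ker(d\pi)$. On this kernel we thus have $\theta=\sum_j\chi_j\theta_j>0$.

By \cite{Nar}, $X$ has a smooth strictly plurisubharmonic exhaustion function. Let $\psi$ be its pullback to $Y$. The form $i\partial\overline\partial\psi$ is semipositive with kernel $\ker(d\pi)$. So for each $a$ there is a constant $M(a)$ such that $\theta+M\,i\partial\overline\partial\psi$ is positive on the compact set $\{\psi\le a\}$ for all $M\ge M(a)$. We may take $M(a)$ non-decreasing in $a$. For a smooth convex function $\lambda$ with $\lambda'(a)\ge M(a)$, the form $\theta+i\partial\overline\partial(\lambda\circ\psi)$ is a K\"ahler form on $Y$.
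\end{proof}

\end{document}
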